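# A short proof that successor-invariant first-order logic collapses on classes of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grange proved that successor-invariant first-order logic is no more expressive than first-order logic on finite structures of bounded degree. We give a proof of about one page. Its only external ingredient is Hanf's locality theorem, which the original proof also uses. Instead of constructing a carefully structured successor, we take one that satisfies a maximal set of Hanf sentences. A bounded part of such a successor determines this set, and first-order logic can quantify over bounded parts. The proof also gives an explicit translation computable in triply exponential time. The previous length bound was non-elementary.

## 1. Introduction

Structures are finite and nonempty. Let $\Sigma$ be a finite relational vocabulary that does not contain the binary symbol $S$. The *Gaifman graph* of a structure joins two distinct elements if they occur together in a tuple of some relation. Degree and distance refer to this graph.

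A *successor* on a set $A$ is the graph of a permutation of $A$ with a single orbit. A sentence $\varphi\in\mathrm{FO}(\Sigma\cup\{S\})$ is *successor-invariant* if, for every $\Sigma$-structure $\mathcal A$, its truth value in $(\mathcal A,S)$ is the same for all successors $S$ on the universe $A$. It then defines a property of $\Sigma$-structures. Section 4.3 covers linear successors, constants and infinite vocabularies.

**Theorem 1 (Grange [7]).** *On every class of $\Sigma$-structures of bounded degree, every successor-invariant sentence is equivalent to a sentence of $\mathrm{FO}(\Sigma)$.*

### Previous work

Rossman [11] showed that the statement fails on the class of all finite structures.

To my knowledge, the only earlier proof of Theorem 1 is Grange's, which takes up most of a 25-page paper. Given two structures that agree on first-order sentences of high quantifier rank, it builds successors on both and controls the neighbourhood of every element. Its steps are:

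- separating rare neighbourhood types from frequent ones;
- building a partial successor around the rare elements and around the junctions between frequent types;
- transferring this partial successor to the second structure;
- completing both successors without creating short cycles through successor edges;
- proving that all remaining elements have prescribed "fractal" neighbourhood types.

Grange reports that the resulting sentence has triply exponential quantifier rank and non-elementary length. He asks for an effective translation and for a more succinct one [7, §5].

Related bounded-degree results concern other logics. Lindell, Towsner and Weinstein [10] treat auxiliary relations that link only elements already close to each other, a condition that successors violate. Aoki [1, 2] treats local orders, and Ghasemi and Grange [6] treat order-invariant cluster logic.

### What is new

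We give a short direct proof of the following statement, which does not assume invariance.

**Theorem 2.** *For every $d$ and every sentence $\varphi\in\mathrm{FO}(\Sigma\cup\{S\})$ there is a sentence $\varphi^*\in\mathrm{FO}(\Sigma)$ such that every $\Sigma$-structure $\mathcal A$ of degree at most $d$ has a successor $S$ with*
$$\mathcal A\models\varphi^*\iff(\mathcal A,S)\models\varphi .$$

Theorem 1 follows at once, since for invariant $\varphi$ the right-hand side does not depend on $S$. It is enough for $\varphi$ to be invariant on the class under consideration.

Theorem 2 could also be extracted from Grange's construction. The contribution here is its proof, which needs no rare or frequent types, no control of short cycles, no description of the new neighbourhoods and no games. We fix boundedly many successor pairs and complete them arbitrarily. Because the sentence $\varphi^*$ is explicit, we also obtain the effective and more succinct translation that Grange asked for.

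**Theorem 3.** *For fixed $\Sigma$ and $d$, the sentence $\varphi^*$ can be computed from $\varphi$ in time $2^{2^{2^{O(|\varphi|)}}}$. In particular, its length obeys this bound.*

Our maximal choice is a finite analogue of existentially closed structures and Robinson's forcing in model theory (see [9]). Working with a bounded piece of the auxiliary relation and extending it afterwards also occurs in [7, §4.5] and in the amalgamation condition of [10].

## 2. Hanf's theorem

The *$r$-ball* of an element $a$ is the set of elements at distance at most $r$ from $a$. The *$r$-neighbourhood* of $a$ is the substructure induced on this ball, with $a$ distinguished. A *Hanf sentence* is a first-order sentence saying

> at least $t$ elements have an $r$-neighbourhood isomorphic to $\tau$,

where $t$ and $r$ are fixed integers and $\tau$ is a fixed finite structure with a distinguished element. We write $|\tau|$ for the number of elements of $\tau$.

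**Hanf's theorem** (Hanf [8]; Fagin, Stockmeyer and Vardi [5]; in this form, [4] and [3, Corollary 2.3]). *For every $D$, every first-order sentence over a finite relational vocabulary is equivalent, on structures of degree at most $D$, to a Boolean combination of Hanf sentences.*

## 3. Proof of Theorem 2

Adding a successor raises the degree by at most 2. By Hanf's theorem, $\varphi$ is equivalent on structures of degree at most $d+2$ to a Boolean combination $\beta(\theta_1,\dots,\theta_m)$ of Hanf sentences. Let $t_i,r_i,\tau_i$ be the parameters of $\theta_i$, and put
$$K=1+2\sum_{i=1}^m t_i\,|\tau_i| .$$
Call a set $J\subseteq\{1,\dots,m\}$ *accepting* if $\beta$ is true when exactly the arguments indexed by $J$ are true.

Let $\mathcal A$ have degree at most $d$. A *partial successor* is a nonempty subset $P$ of some successor on $A$. It is *small* if it has at most $K$ pairs. An element is *complete* in $P$ if it has both an incoming and an outgoing pair in $P$. An *$i$-witness* for $P$ is an element whose $r_i$-neighbourhood in $(\mathcal A,P)$ is isomorphic to $\tau_i$ and consists of complete elements. Define
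$$I(P)=\{\,i : \text{there are at least } t_i \text{ distinct } i\text{-witnesses for } P\,\}.$$
In a successor $S$ every element is complete, so $I(S)=\{i:(\mathcal A,S)\models\theta_i\}$. Hence
$$(\mathcal A,S)\models\varphi\iff I(S)\text{ is accepting}.\tag{1}$$

### Step 1. Witnesses persist, and few pairs are needed to keep them

**Lemma.** *Let $S$ be a successor on $A$.*

*(a) Every partial successor $P\subseteq S$ satisfies $I(P)\subseteq I(S)$.*

*(b) Some small partial successor $P\subseteq S$ satisfies $I(S)\subseteq I(P)$.*

*Proof.* We first make an observation. Let $P\subseteq S$, and let $X$ be the $r$-ball of $a$ in either $(\mathcal A,P)$ or $(\mathcal A,S)$. If no pair of $S\setminus P$ has an endpoint in $X$, then $a$ has the same $r$-neighbourhood in both structures.

Indeed, take a path of length at most $r$ from $a$ in the Gaifman graph of $(\mathcal A,S)$. If it used an edge missing from the Gaifman graph of $(\mathcal A,P)$, the first such edge would come from a pair of $S\setminus P$ and would start at an element of both balls. This is excluded, so the balls coincide. The induced structures coincide too, since no pair of $S\setminus P$ lies in $X$.

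(a) Each element has only one incoming and one outgoing pair in $S$. So an element that is complete in $P$ lies in no pair of $S\setminus P$. By the observation, every $i$-witness for $P$ is an $i$-witness for $S$.

(b) For each $i\in I(S)$ choose $t_i$ distinct $i$-witnesses for $S$. Their $r_i$-balls in $(\mathcal A,S)$ have $|\tau_i|$ elements each. Let $P$ consist of all pairs of $S$ with an endpoint in one of these balls, plus one arbitrary pair of $S$ to make it nonempty. Then $|P|\le K$, and all elements of these balls are complete in $P$. By the observation, the chosen elements are still witnesses for $P$. ∎

### Step 2. Maximise

Call a small partial successor $P$ *optimal* if no small partial successor $Q$ has $I(P)\subsetneq I(Q)$. An optimal $P$ exists by finiteness.

Let $P$ be optimal and let $S\supseteq P$ be any successor. By the Lemma, $I(P)\subseteq I(S)\subseteq I(Q)$ for some small $Q$. Optimality forces equality:
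$$P\text{ optimal and }S\supseteq P\text{ a successor}\quad\Longrightarrow\quad I(S)=I(P).\tag{2}$$

Let $\varphi^*$ be the statement

> there is an optimal $P$ such that $I(P)$ is accepting.

If $\varphi^*$ holds in $\mathcal A$, take such a $P$. Otherwise take any optimal $P$, in which case $I(P)$ is not accepting. Extend $P$ to a successor $S$. By (1) and (2), $(\mathcal A,S)\models\varphi$ in the first case and $(\mathcal A,S)\not\models\varphi$ in the second. This is the required equivalence.

### Step 3. The statement $\varphi^*$ is first-order

Represent a nonempty set $P$ of at most $K$ pairs by variables $\bar p=(x_1,y_1,\dots,x_K,y_K)$, allowing repetitions. Then $P(u,v)$ is expressed by $\bigvee_j(u=x_j\wedge v=y_j)$.

Such a set $P$ is a partial successor if and only if it is the graph of a partial injection and each of its directed cycles, including those of length 1 or 2, passes through all of $A$. Necessity is clear. For sufficiency, if $P$ has a cycle, then $P$ is already a successor. Otherwise $P$ partitions $A$ into directed paths, some possibly single points, and we join them end to start into one cycle.

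Cycles of $P$ have length at most $K$. So "$P$ is a partial successor" is expressed by
$$\pi(\bar p):=\bigwedge_{j,k}(x_j=x_k\leftrightarrow y_j=y_k)\ \wedge\ \bigwedge_{\ell=1}^{K}\forall z_1\dots z_\ell\Big(\bigwedge_{j=1}^{\ell}P(z_j,z_{j+1})\to\forall w\bigvee_{j=1}^{\ell}w=z_j\Big),$$
where $z_{\ell+1}$ means $z_1$.

By its definition, "$i\in I(P)$" is a first-order property of $(\mathcal A,P)$. Substituting the formula for $P(u,v)$ turns it into a $\Sigma$-formula $\gamma_i(\bar p)$. Thus $\varphi^*$ is the $\Sigma$-sentence
$$\exists\bar p\,\Big[\pi(\bar p)\wedge\beta\big(\gamma_1(\bar p),\dots,\gamma_m(\bar p)\big)\wedge\neg\exists\bar q\,\Big(\pi(\bar q)\wedge\bigwedge_i\big(\gamma_i(\bar p)\to\gamma_i(\bar q)\big)\wedge\bigvee_i\big(\gamma_i(\bar q)\wedge\neg\gamma_i(\bar p)\big)\Big)\Big].\tag{3}$$
It does not depend on $\mathcal A$. This proves Theorem 2, and with it Theorem 1. ∎

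## 4. Consequences

Nothing in this section is needed for the proof above.

### 4.1. Proof of Theorem 3

Bollig and Kuske [3, Theorem 3.1] show that, for a fixed vocabulary, the Boolean combination in Hanf's theorem can be computed from $\varphi$ and $D$ in time $2^{D^{2^{O(|\varphi|)}}}$. Their construction produces the neighbourhoods explicitly, writes "at least $t$" with $t$ variables, and uses radii $2^{O(|\varphi|)}$. With $D=d+2$, the quantity
$$L=|\beta|+\sum_i\big(t_i+r_i+|\tau_i|\big)$$
is therefore at most $2^{2^{2^{O(|\varphi|)}}}$. It suffices to write down (3) in time polynomial in $L$.

We have $K=O(L^2)$, and $\pi$ has $O(K^3)$ symbols. "The distance from $u$ to $v$ in $(\mathcal A,P)$ is at most $r_i$" is expressed by a chain of $r_i$ steps, each between equal or adjacent elements.

To say that $u$ is an $i$-witness, quantify existentially one variable for each element of $\tau_i$, using $u$ for the distinguished element. Assert that these elements:

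- are distinct and satisfy the atomic and negated atomic formulas true in $\tau_i$, with $P$ in place of $S$;
- are exactly the elements at distance at most $r_i$ from $u$;
- each have an incoming and an outgoing pair in $P$.

Since $\Sigma$ is fixed, this formula has size polynomial in $L$. The formula $\gamma_i$ uses $t_i$ copies of it and at most $t_i^2$ inequalities. Finally, (3) contains two copies of $\pi$ and at most $|\beta|+4m$ copies of formulas $\gamma_i$. All of these can be written down in time polynomial in $L$. ∎

### 4.2. Similar structures have similar successor expansions

Grange derives Theorem 1 from the following statement, which our argument also gives. Write $\equiv_k$ for agreement on all first-order sentences of quantifier rank at most $k$.

**Corollary 4.** *For all $d$ and $q$ there is a $k$ with the following property. If $\Sigma$-structures $\mathcal A$ and $\mathcal B$ have degree at most $d$ and $\mathcal A\equiv_k\mathcal B$, then they have successors $S$ and $S'$ with $(\mathcal A,S)\equiv_q(\mathcal B,S')$.*

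*Proof.* Up to equivalence, there are finitely many $(\Sigma\cup\{S\})$-sentences of rank at most $q$. Apply Hanf's theorem to each of them with $D=d+2$, and let $\theta_1,\dots,\theta_m$ list all the Hanf sentences obtained. Use this list in Section 3.

For each $J\subseteq\{1,\dots,m\}$, Step 3 gives a $\Sigma$-sentence $\sigma_J$ saying "some optimal $P$ has $I(P)=J$". Let $k$ be the largest rank of these sentences. The structure $\mathcal A$ satisfies some $\sigma_J$, and $\mathcal B$ then satisfies the same one. By (2), both have successor expansions satisfying exactly the $\theta_i$ with $i\in J$. These expansions agree on all sentences of rank at most $q$. ∎

### 4.3. Other conventions

*Vocabularies.* A sentence mentions only finitely many symbols, and forgetting the others does not increase the degree. Constants can be replaced by unary predicates denoting singletons, which leaves the Gaifman graph unchanged. The rewritten sentence is invariant on the structures so obtained, and this is all we need to apply Theorem 2. So Theorem 1 holds for arbitrary vocabularies of relation and constant symbols.

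*Linear successors.* Suppose $\psi$ is invariant with respect to the successor relations of linear orders. As in [7, §2], take a fresh variable $z$, replace each atom $S(x,y)$ of $\psi$ by $S(x,y)\wedge y\ne z$, and prefix the result with $\exists z$. Deleting the pair that enters $z$ turns a cyclic successor into a linear one. The new sentence is therefore successor-invariant in our sense and defines the same property as $\psi$. So the collapse and the time bound also hold for linear successors.

## 5. Remarks

First-order logic cannot in general tell which sets $I(S)$ occur on a given structure. For example, a set of red and blue points has a successor with no red–red pair exactly when at most half of the points are red, and this is not first-order definable. The difficulty lies in *avoiding* a neighbourhood type, which constrains the whole successor. For a maximal set $I(S)$ this difficulty disappears: once the required witnesses are in place, no completion can make a further $\theta_i$ true.

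The degree bound is used only to invoke Hanf's theorem. The argument does not apply to order-invariance, because adding a linear order destroys that bound. We do not claim that Theorem 3 is optimal; the lower bound noted in [7, §5] is singly exponential.
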